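\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\newcommand{\sums}{\sideset{}{^*}\sum}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[First moment beyond the square root]{The first moment of quadratic twists of modular $L$-functions beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve Shen's error term $O(X^{\frac12+\eps})$ in the smoothed first moment of quadratic twists of a modular $L$-function. We obtain $O(X^{\frac12}\exp(-K\sqrt{\log X}))$ for every $K$ unconditionally, and $O(X^{\frac13+\eps})$ under the generalized Riemann hypothesis. If terms attached to the zeros of $\zeta(s)L(s,\sym^2f)$ are included, the error is $O(X^{\frac6{17}+\eps})$ unconditionally. We also show that the twisted moments admit a power saving over $X^{\frac12}$ if and only if this product has no zeros in some half-plane $\Re s>1-\delta$.
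\end{abstract}

\maketitle

\section{Introduction}

First moments are a basic tool for producing non-vanishing quadratic twists of a modular $L$-function, as in the works of Bump--Friedberg--Hoffstein \cite{BFH} and Murty--Murty \cite{MM}. For smoothed moments, Iwaniec \cite{Iw} obtained the error term $O(X^{\frac{13}{14}+\eps})$ for the derivative, and Radziwi\l\l--Soundararajan \cite{RS} obtained $O(X^{\frac78+\eps})$ for the central value. Shen \cite{Sh} reached $O(X^{\frac12+\eps})$ in both cases by the recursive method of Heath-Brown \cite{HB} and Young \cite{Y1,Y2}. As far as we know this has not been improved, even under the generalized Riemann hypothesis (GRH), and the function field result of \cite{BFKR} has the same exponent. In this paper we go below $X^{\frac12}$ and identify what obstructs an unconditional power saving.

Let $f$ be a holomorphic newform of even weight $\kappa$, level $N$ and trivial character, with Hecke eigenvalues normalized so that $|\lambda_f(p)|\le2$. For a fundamental discriminant $d$ put $\chi_d=(\frac d\cdot)$, and let $L(s,f\otimes\chi_d)$ be the $L$-function of the primitive twist. Set
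\[
\Theta:=\sup\{\Re\rho:\ \zeta(\rho)L(\rho,\sym^2f)=0\}\in[\tfrac12,1].
\]
Throughout, $\Phi$ is smooth and compactly supported on $(0,\infty)$, $\tilde\Phi$ is its Mellin transform, $X$ is large, and $\sum^*$ is a sum over positive square-free integers.

We first state our results for $N=1$, which is the setting of \cite{Sh}. For $\Re\alpha>0$ let
\[
\mathcal C(\alpha):=\prod_{p>2}\Bigg(\frac1{p+1}+\frac{p}{2(p+1)}\sum_{\pm}\Big(1\pm\frac{\lambda_f(p)}{p^{\frac12+\alpha}}+\frac1{p^{1+2\alpha}}\Big)^{-1}\Bigg).
\]
This is the function $L(1+2\alpha,\sym^2f)Z^*(\alpha)$ of \cite{Sh}. It continues to $\Re\alpha>-\frac14$, and $\mathcal C(0)>0$.

\begin{thm}\label{thm:value}
Let $N=1$ and $\kappa\equiv0\pmod 4$. Define $E(X)$ by
\[
\sums_{(d,2)=1}L(\tfrac12,f\otimes\chi_{8d})\Phi(\tfrac dX)=\frac{8\tilde\Phi(1)}{\pi^2}\,\mathcal C(0)X+E(X).
\]
Then for all $K,\eps>0$ we have, unconditionally,
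\[
E(X)\ll X^{\frac12}\exp(-K\sqrt{\log X})\qquad\text{and}\qquad E(X)\ll X^{\max(\frac\Theta2,\frac6{17})+\eps}.
\]
If $L(\frac12,f\otimes\chi_d)\ll_\eps|d|^\eps$ for all fundamental discriminants $d$, then $\frac6{17}$ may be replaced by $\frac13$. In particular, GRH implies $E(X)\ll X^{\frac13+\eps}$.
\end{thm}

\begin{thm}\label{thm:deriv}
Let $N=1$ and $\kappa\equiv2\pmod 4$. Define $E_1(X)$ by
\begin{multline*}
\sums_{(d,2)=1}L'(\tfrac12,f\otimes\chi_{8d})\Phi(\tfrac dX)\\
=\frac{8X}{\pi^2}\Big[\tilde\Phi(1)\mathcal C(0)\Big(\log\frac{4X}\pi+\frac{\Gamma'}{\Gamma}\Big(\frac\kappa2\Big)\Big)+\tilde\Phi(1)\mathcal C'(0)+\tilde\Phi'(1)\mathcal C(0)\Big]+E_1(X).
\end{multline*}
Then for all $K,\eps>0$ we have, unconditionally,
\[
E_1(X)\ll X^{\frac12}\exp(-K\sqrt{\log X})\qquad\text{and}\qquad E_1(X)\ll X^{\max(\frac\Theta2,\frac{17}{48})+\eps}.
\]
GRH implies $E_1(X)\ll X^{\frac13+\eps}$.
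\end{thm}

The closest earlier results concern the first moment of quadratic Dirichlet $L$-functions. There Florea \cite{Fl} found, over function fields, a secondary term of size $X^{\frac13}$ with error $O(X^{\frac14+\eps})$. \v Cech \cite{Ce} obtained a conditional analogue over $\mathbb Q$ with double Dirichlet series, and Gao--Zhao \cite{GZ} treated $\mathbb Q(i)$. Our problem corresponds instead to the second moment of that family.

We deduce both theorems from results for shifted and twisted moments at any level. For a finite set $S$ of places of $\mathbb Q$ let $G_S=\prod_{v\in S}\mathbb Q_v^\times/\mathbb Q_v^{\times2}$. Let $\mathcal F$ be the set of fundamental discriminants (we count $1$ among them) whose image in some $G_S$ lies in a prescribed subset. For an integer $\ell\ge1$ put
\begin{align*}
M(\alpha,\ell)&:=\sum_{d\in\mathcal F}\chi_d(\ell)L(\tfrac12+\alpha,f\otimes\chi_d)\Phi\big(\tfrac{|d|}X\big),\\
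A(z;\alpha,\ell)&:=\sum_{d\in\mathcal F}\chi_d(\ell)L(\tfrac12+\alpha,f\otimes\chi_d)|d|^{\alpha-z}\qquad(\Re z>1+|\alpha|),
\end{align*}
and
\[
P(z):=(z-1)^2-\alpha^2,\qquad \mathcal L(z):=\zeta(2z+2\alpha)\zeta(2z-2\alpha)L(2z,\sym^2f).
\]
Let $\mu\in[0,\frac12]$ be such that
\begin{equation}\label{hyp}
L(\tfrac12+\alpha,f\otimes\chi_d)\ll_\eps|d|^{\mu+2|\alpha|+\eps}
\end{equation}
for all fundamental discriminants $d$, uniformly for the shifts $\alpha$ under consideration. Put
\[
\theta:=\frac{1+3\mu}{3+8\mu}\in\big[\tfrac13,\tfrac5{14}\big].
\]
Blomer--Harcos \cite[Theorem 2]{BH} proved $L(\frac12+i\tau,f\otimes\chi_d)\ll(2+|\tau|)^{O(1)}|d|^{\frac38+\eps}$. By the Phragm\'en--Lindel\"of principle and the functional equation, we may therefore take $\mu=\frac38$, $\theta=\frac{17}{48}$ for all $|\alpha|\le\frac14$. For $\alpha=0$ and square-free $N$ we may take $\mu=\frac13$, $\theta=\frac6{17}$ by Petrow--Young \cite[Corollary 1.2]{PY}, which extends Conrey--Iwaniec \cite{CI}. The Lindel\"of hypothesis gives $\mu=0$, $\theta=\frac13$.

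\begin{thm}\label{thm:cont}
Let $0<\eps\le\frac1{20}$, and let $|\alpha|\le\frac\eps{20}$ satisfy \eqref{hyp}. Then $P(z)\mathcal L(z)A(z;\alpha,\ell)$ continues holomorphically to $\Re z>\theta+\eps$. For some constant $C$ and $\theta+\eps<\Re z\le2$ we have
\[
P(z)\mathcal L(z)A(z;\alpha,\ell)\ll\ell^{\max(1-\Re z,\,0)+\eps}|z|^C .
\]
Moreover, $A(z;0,\ell)$ has at most a simple pole at $z=1$.
\end{thm}

Define the error term
\begin{equation}\label{def:E}
E(\alpha,\ell):=M(\alpha,\ell)-\frac1{2\pi i}\oint_{|z-1|=\frac14}A(z;\alpha,\ell)\tilde\Phi(z-\alpha)X^{z-\alpha}\,dz .
\end{equation}
For $\alpha=0$ the integral is a constant multiple of $\tilde\Phi(1)X$.

\begin{thm}\label{thm:asymp}
Let $K,\eps>0$, let $|\alpha|\le1/\log X$ satisfy \eqref{hyp}, and put $h=\max(\frac\Theta2,\theta)$. Then
\begin{align}
E(\alpha,\ell)&\ll\ell^{\frac12+\eps}X^{\frac12}\exp(-K\sqrt{\log X}),\label{E1}\\
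E(\alpha,\ell)&\ll\ell^{1-h+\eps}X^{h+\eps},\label{E2}\\
E(0,\ell)&=\sum_{\rho\in\mathcal R}\operatorname*{Res}_{z=\rho/2}A(z;0,\ell)\tilde\Phi(z)X^z+O(\ell^{1-\theta+\eps}X^{\theta+\eps}).\label{E3}
\end{align}
Here $\mathcal R$ is a set of zeros of $\zeta(s)L(s,\sym^2f)$ with $\Re\rho>2\theta$, and the terms are grouped in horizontal strips of bounded height. Neither $\mathcal R$ nor the grouping depends on $X$, $\ell$ or $\Phi$.
\end{thm}

Shen pointed to the problem of counting square-free integers, and thus to the zeros of $\zeta(s)$, as a barrier at $X^{\frac12}$. The next theorem shows that these zeros do contribute, and that the zeros of the symmetric square contribute as well.

\begin{thm}\label{thm:conv}
Suppose that $L(\frac12,f\otimes\chi_d)\ne0$ for some $d\in\mathcal F$. If $\rho$ is a zero of $\zeta(s)L(s,\sym^2f)$ with $\Re\rho>\frac34$, then $A(z;0,\ell)$ has a pole at $z=\frac\rho2$ for some odd $\ell$. Consequently, for $\frac38\le h<\frac12$, the bound $E(0,\ell)\ll_{\ell,\Phi,\eps}X^{h+\eps}$ holds for all $\ell,\Phi,\eps$ if and only if $\Theta\le2h$.
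\end{thm}

Zero-free half-planes have recently been announced for $L$-functions of degree one (see the account in \cite{So}). We do not use them, and we know of none for $L(s,\sym^2f)$ when $N=1$.

We do not prove that $\frac13$ is optimal under GRH, and we do not expect it to be. It arises in Section \ref{sec:B} from a range in which the sieve produces a second copy of $L(\frac12,f\otimes\chi_d)$. Going further thus seems to require a power saving in the second moment, which the methods of \cite{SY,Li} do not give.

\begin{proof}[Proof of Theorems \ref{thm:value} and \ref{thm:deriv}]
Let $\mathcal F$ be the set of positive fundamental discriminants divisible by $8$, take $\ell=1$, and replace $X$ by $8X$. With $\alpha=0$, the bounds \eqref{E1} and \eqref{E2} give Theorem \ref{thm:value} with some constant multiple of $X$ as main term. The constant is identified by comparison with \cite[Theorem 1.1]{Sh}.

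The proof of Theorem \ref{thm:cont} shows that $P(z)A(z;\alpha,1)$ is jointly holomorphic for small $\alpha$ and $|z-1|<\frac13$. So the integral in \eqref{def:E} is holomorphic in $\alpha$, and its derivative at $0$ is $X$ times a polynomial in $\log X$. Cauchy's estimate on $|\alpha|=1/\log X$ bounds the derivative of $E(\alpha,1)$ at the cost of a factor $\log X$. Here we use $\mu=\frac38$, or $\mu=0$ under GRH. The polynomial is identified by comparison with \cite[Theorem 1.2]{Sh}.
\end{proof}

We now outline the proof of Theorem \ref{thm:cont}. It is well known that $A$ acquires functional equations once suitable weights are inserted \cite{FH,DGH}, and that the weights can be removed by a sieve \cite{DGH,DW}. Our weight $\phi^0$ is the one of type $A_3$ in Chinta--Gunnells \cite{CG}. We use two companions $\phi^1,\phi^2$, in the spirit of the twisted series of \cite{CFG}. The three form a local basis in which the functional equation $z\mapsto1-z$ is diagonal. Expanding the constant function $1$ in this basis writes $\mathcal LA$ as a sum of series $Z_q$ of conductor $q^2$ (Sections \ref{sec:setup} and \ref{sec:FE}). An approximate functional equation and the quadratic large sieve, combined as in Blomer \cite{Bl}, make this sum converge absolutely for $\Re z>\frac38$ (Sections \ref{sec:avg} and \ref{sec:conv}). To pass $\frac38$ we carry out the sum over $q$ on the dual side, where it is essentially $L(4z-\frac12,f\otimes\chi_d)^2$ (Section \ref{sec:B}).

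\section{Preliminary lemmas}

We enlarge the set $S$ defining $\mathcal F$ so that it contains $\infty$, the primes dividing $2N$, and all primes below a large absolute constant. We write $n_*$ for the largest positive divisor of $n$ with no prime factor in $S$, and $L^S$ for an $L$-function with the Euler factors at $S$ removed. Sums $\sum^\flat$ run over fundamental discriminants. These represent $\mathbb Q^\times/\mathbb Q^{\times2}$, map onto $G_S$, and satisfy $d_*\asymp|d|$.

A function has \emph{polynomial growth} if it is polynomially bounded whenever the real parts of its variables stay in a compact subset of their range. The constant $C$ may change from line to line. Constants may depend on $f,\mathcal F,\Phi,K,\eps$, on the constants in \eqref{hyp}, and on the parameter $\delta$ introduced in Section \ref{sec:setup}.

\begin{lem}\label{lem:FE}
For fundamental discriminants $d$ we have
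\begin{align*}
L^S(s,f\otimes\chi_d)&=\gamma_f(s,d)\,d_*^{1-2s}L^S(1-s,f\otimes\chi_d),\\
L^S(s,\chi_d)&=\gamma(s,d)\,d_*^{\frac12-s}L^S(1-s,\chi_d),
\end{align*}
where $\gamma_f$ and $\gamma$ depend on $d$ only through its image in $G_S$. They are holomorphic of polynomial growth for $\Re s<1$, and non-zero for $0<\Re s<1$.
\end{lem}

\begin{proof}
The conductor of $f\otimes\chi_d$ is $N_dd_*^2$, where $N_d$ depends only on the image of $d$ in $G_S$. The same is true of the root number $\epsilon_d$, since the primes outside $S$ contribute $\prod_{p\notin S}\chi_{d,p}(-1)=\prod_{v\in S}\chi_{d,v}(-1)$ to it. The functional equation gives
\[
\gamma_f(s,d)=\epsilon_d\Big(\frac{N_d}{4\pi^2}\Big)^{\frac12-s}\frac{\Gamma(\frac{\kappa+1}2-s)}{\Gamma(\frac{\kappa-1}2+s)}\prod_{p\in S}\frac{L_p(1-s,f\otimes\chi_d)}{L_p(s,f\otimes\chi_d)} .
\]
The claims follow from Stirling's formula, as all local parameters have modulus at most $1$. The case of $L(s,\chi_d)$, whose root number is $1$, is the same.
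\end{proof}

\begin{lem}\label{lem:LS}
Let $(a_r)$ be supported on odd square-free $r\le R$, and let $g$ be odd and square-free. Then
\begin{equation}\label{LS}
\sumf_{|d|\le D,\ g\mid d}\Big|\sum_ra_r\chi_d(r)\Big|^2\ll(DR)^\eps\Big(\frac Dg+R\Big)\sum_r|a_r|^2 .
\end{equation}
For $\Re s\ge\frac12$ we have
\begin{equation}\label{second}
\sumf_{|d|\le D}\Big(|L^S(s,f\otimes\chi_d)|^2+|(s-1)L^S(s,\chi_d)|^2\Big)\ll D^{1+\eps}|s|^C .
\end{equation}
\end{lem}

\begin{proof}
The first bound is \cite[Theorem 1]{HB}, applied to the odd part of $|d|/g$. The second is its standard consequence through the approximate functional equation; see \cite[Theorem 2]{HB} and \cite[Corollary 2.5]{SY}. The latter argument applies at any fixed level once the class of $d$ in $G_S$ is fixed.
\end{proof}

The next lemma is a convenient form of quadratic reciprocity. For $F:G_S\to\mathbb C$ put
\[
\hat F(n):=|G_S|^{-\frac12}\sum_{g\in G_S}F(g)\prod_{v\in S}(g_v,n_v)_v,
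\]
where $(\cdot,\cdot)_v$ is the Hilbert symbol. For $F_p:\{0,\pm1\}\to\mathbb C$ put
\begin{equation}\label{hat}
\hat F_p(\pm1):=\frac{F_p(1)+F_p(-1)}2\pm F_p(0),\qquad\hat F_p(0):=\frac{F_p(1)-F_p(-1)}2 .
\end{equation}

\begin{lem}\label{lem:Poisson}
If $\sum_{p\notin S}(|F_p(1)-1|+|F_p(-1)-1|+|F_p(0)|)<\infty$, then
\[
\sumf_dF(d)\prod_{p\notin S}F_p(\chi_d(p))=\sumf_n\hat F(n)\prod_{p\notin S}\hat F_p(\chi_n(p)).
\]
\end{lem}

\begin{proof}
Let $T\supset S$ be finite. The group $G_T$ has order $4^{|T|}$, and the product of the Hilbert symbols is a perfect pairing on it. The signed square-free integers composed of primes in $T$ embed as a subgroup of order $2^{|T|}$. By Hilbert reciprocity this subgroup is its own annihilator. Hence a function on $G_T$ and its unitary Fourier transform have the same sum over it.

For $p\in T\setminus S$, view $F_p$ as the function on $\mathbb Q_p^\times/\mathbb Q_p^{\times2}$ equal to $F_p(1)$ on the square units, $F_p(-1)$ on the non-square units, and $F_p(0)$ on the other two classes. Its transform is \eqref{hat}. Now let $T$ increase to the set of all places. The $\hat F_p$ satisfy the same summability condition as the $F_p$, so dominated convergence applies on both sides.
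\end{proof}

\begin{lem}\label{lem:tube}
Let $U\subset\mathbb R^2$ be open and connected. A holomorphic function $g$ of polynomial growth on $U+i\mathbb R^2$ extends holomorphically, with polynomial growth, to the tube over the convex hull of $U$.
\end{lem}

\begin{proof}
The extension is Bochner's theorem \cite[Theorem 2.5.10]{Ho}. Such an extension takes no new values, since $1/(g-a)$ extends whenever $g$ omits $a$. A compact subset of the convex hull of $U$ lies in the convex hull of a connected open set $U'$ with compact closure in $U$. Apply the preceding remark over $U'$ to $g(s,w)(s+B)^{-B}(w+B)^{-B}$, which is bounded if the integer $B$ is large.
\end{proof}

\begin{lem}\label{lem:lower}
Let $L(s)$ be $\zeta(s)$ or $L(s,\sym^2f)$, and write $s=\sigma+i\tau$ with $\sigma\ge\frac12$.
\begin{enumerate}
\item[(i)] For some $c_0>0$ and all $T\ge2$, we have $1/L(s)\ll T^C$ if $\sigma\ge1-c_0/\log T$ and $|\tau|\le T$.
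\item[(ii)] We have $1/L(s)\ll(2+|\tau|)^C$ if $\sigma\ge\Theta+\eps$.
\item[(iii)] Given $\frac12\le a<b<1$, there are $\sigma_n\in(a,b)$ and $T_n\in[n,n+1)$, for $n\in\mathbb Z$, such that $1/L(s)\ll(2+|\tau|)^C$ if $\tau=T_n$, and also if $\sigma=\sigma_n$ and $T_n\le\tau\le T_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\sigma\le2$. The functions $(s-1)\zeta(s)$ and $L(s,\sym^2f)$ are entire of polynomial growth, so it suffices to treat their product $L^*$. By \cite[Proposition 5.7]{IK},
\begin{equation}\label{partial}
\frac{(L^*)'}{L^*}(s)=\sum_{|\Im\rho-\tau|\le1}\frac1{s-\rho}+O(\log(2+|\tau|)),
\end{equation}
and the sum has $O(\log(2+|\tau|))$ terms. The classical zero-free region \cite[\S\S5.4, 5.12]{IK} gives $c_0>0$ such that $L^*\ne0$ for $\sigma\ge1-2c_0/\log T$, $|\tau|\le T+1$. (An exceptional zero is harmless, because $f$ is fixed.) So \eqref{partial} is $O(\log^2T)$ in the region of (i). The Euler products give $1/L^*\ll(\log T)^5$ for $\sigma\ge1+1/\log T$, and (i) follows by integrating leftwards from there.

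Integrating \eqref{partial} from $2+i\tau$ gives
\[
\log|L^*(s)|\ge\sum_{|\Im\rho-\tau|\le1}\log|s-\rho|-O(\log(2+|\tau|)),
\]
which proves (ii). By averaging we can choose $\sigma_n$ and $T_n$ so that the sums of $\log|\sigma_n-\Re\rho|$ and of $\log|T_n-\Im\rho|$ over $|\Im\rho-n|\le3$ both exceed $-C\log(2+|n|)$. This proves (iii).
\end{proof}

\section{Setup of the problem}\label{sec:setup}

For $s,w\in\mathbb C$ put $z=s+w-\frac12$ and $w'=2s+w-1$. For a prime $p\notin S$ we abbreviate
\begin{gather*}
\lambda=\lambda_f(p),\quad t=p^{-\frac12},\quad x=p^{\frac12-s},\quad y=p^{\frac12-w},\quad c=x+x^{-1},\\
\xi=p^{-2s},\quad u=p^{-2w},\quad v=p^{-2z},\quad u'=p^{-2w'} .
\end{gather*}
These satisfy
\begin{equation}\label{rel}
v=x^2u,\qquad u'=x^2v,\qquad cv=x(u+v),\qquad t^2v=\xi u .
\end{equation}
The polynomial $\Delta(T):=(1+T)^2-\lambda^2T$ has its roots on the unit circle. Let
\begin{align*}
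\mathcal D&:=\{(1+v)^2-c^2v\}\Delta(v)=(1-u)(1-u')\Delta(v),\\
J&:=(1+v)\{(1+v)^2-(c^2+\lambda^2)v\}=(1+v)\{(1-u)(1-u')-\lambda^2v\}.
\end{align*}
We define functions of $\chi\in\{0,\pm1\}$ by $e:=1+t^2v\chi^2$ and
\[
\phi_p^0:=\frac{(1+v)e-\lambda ctv\chi}{\mathcal D},\qquad
\phi_p^1:=\frac{\lambda ct^{-1}v\,e+J\chi}{\mathcal D},\qquad
\phi_p^2:=(1+t^{-2}v^2)\phi_p^0-\chi^2 .
\]
The superscripts on $\phi$ are indices.

\begin{lem}\label{lem:basis}
With $h_p:=1-(c^2+\lambda^2-3)v(1+v)-t^2v$, we have
\begin{gather*}
1=h_p\phi_p^0+\lambda ctv\,\phi_p^1+t^2v\,\phi_p^2,\\
\chi=(1+v)\phi_p^1-\lambda ct^{-1}v\,\phi_p^0,\qquad \chi^2=(1+t^{-2}v^2)\phi_p^0-\phi_p^2 .
\end{gather*}
\end{lem}

\begin{proof}
The third identity is the definition of $\phi_p^2$. Since $(1+v)J+\lambda^2c^2v^2=\mathcal D$, solving the first two definitions for $\chi$ and $e$ gives the second identity and $e=J\phi_p^0+\lambda ctv\phi_p^1$. Finally, $1=e-t^2v\chi^2$ and $J-t^2v-v^3=h_p$.
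\end{proof}

Let $\mathcal Q$ be the set of cube-free positive integers with no prime factor in $S$. Write $q\in\mathcal Q$ as $q=q_1q_2^2$ with $q_1q_2$ square-free. For $F:G_S\to\mathbb C$ define
\begin{equation}\label{def:Z}
Z_q(s,w;F):=\sumf_d\frac{F(d)L^S(s,f\otimes\chi_d)}{d_*^{w}}\phi_q(d),\qquad
\phi_q(d):=\prod_{p\notin S}\phi_p^{\ord_p(q)}(\chi_d(p)).
\end{equation}
Suppose $\Re w>1$ and $\Re w'>1$. Then $u,v,u'$ and $cv$ are $O(p^{-2})$, so $\phi_p^0=1+O(p^{-2})$. By \eqref{second} and Lemma \ref{lem:FE}, the series \eqref{def:Z} converges absolutely in this region to a holomorphic function of polynomial growth.

From now on we fix $0<\delta\le\frac1{100}$ and $|\alpha|\le\delta$. Except in Section \ref{sec:FE}, we specialize to
\[
s=\tfrac12+\alpha,\qquad w=z-\alpha,\qquad w'=z+\alpha .
\]
We then write $\sigma=\Re z$, $Z_q(z;F)$, $\phi_q(d;z)$, and $L_d:=L^S(\frac12+\alpha,f\otimes\chi_d)$. Note that $c=p^\alpha+p^{-\alpha}$. For $\sigma\ge\frac12+2\delta$ the definitions give, with absolute implied constants,
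\begin{equation}\label{sizes}
\phi_p^0=1+O(p^{-1-2\delta}),\quad \phi_p^1=\chi+O(p^{-\frac12-2\delta}),\quad\phi_p^2=1-\chi^2+O(p^{-1-2\delta}).
\end{equation}
In particular $\phi_q(d;z)\ll q^\eps$ there, and $|\phi_p^0|\ge\frac12$ by our choice of $S$.

For $\sigma\ge\frac13$ we have $h_p=1+O(p^{-\frac35})$, so $|h_p|\ge\frac12$. Define a multiplicative function $b(q)=b(q;z)$ on $\mathcal Q$ by
\[
b(p):=\frac{\lambda c}{h_p}\,p^{-\frac12-2z},\qquad b(p^2):=\frac1{h_p}\,p^{-1-2z}.
\]
Then
\begin{equation}\label{bsize}
b(q)\ll q^{-\frac12-2\sigma+2\delta}q_2\qquad(\tfrac13\le\sigma\le\tfrac12).
\end{equation}
The Euler factor of $1/\mathcal L$ at $p\notin S$ is $(1-v)\mathcal D$, which is $h_p+O(p^{-\frac65})$ for $\sigma\ge\frac13$. Hence
\[
H_\ell(z):=\mathcal L(z)\prod_{p\notin S,\ p\nmid\ell}h_p
\]
continues to a holomorphic function on $\sigma\ge\frac13$, which has no zeros and is $O(\ell^\delta)$.

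Now put
\[
F_z(d):=\mathbf 1_{\mathcal F}(d)\,\chi_d(\ell/\ell_*)\,(|d|/d_*)^{\alpha-z}\prod_{p\in S}L_p(\tfrac12+\alpha,f\otimes\chi_d).
\]
This is a function on $G_S$. It is entire in $z$ and bounded in vertical strips, uniformly in $\ell$. Let $\sigma>1+\delta$. Applying the last two identities of Lemma \ref{lem:basis} at the primes dividing $\ell_*$, we get
\begin{equation}\label{dec1}
A(z;\alpha,\ell)=\sum_{k\in\mathcal Q,\ k\mid\ell}\beta_k(z)A_{k,\ell}(z),
\end{equation}
where
\[
A_{k,\ell}(z):=\sumf_d\frac{F_z(d)L_d}{d_*^{z-\alpha}}\prod_{p\mid\ell_*}\phi_p^{\ord_p(k)}(\chi_d(p)).
\]
The coefficients in those identities are entire and are $O(1)$ for $\sigma\ge\frac13$, so $\sum_k|\beta_k(z)|\ll\ell^\delta$ in that half-plane.

At every other prime $p\notin S$ we insert $1=h_p(\phi_p^0+b(p)\phi_p^1+b(p^2)\phi_p^2)$ and expand the product. Everything converges absolutely for $\sigma>1+\delta$. Fix a smooth $V\ge0$, supported in $[\frac12,2]$, such that $\sum_QV(q/Q)=1$ for $q\ge1$, where $Q=1,2,4,\dots$. We obtain
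\begin{equation}\label{dec2}
\mathcal L(z)A_{k,\ell}(z)=H_\ell(z)\sum_QB(Q;z),
\end{equation}
where
\[
B(Q;z):=\sum_{q\in\mathcal Q,\ (q,\ell)=1}V\Big(\frac qQ\Big)b(q)Z_{kq}(z;F_z).
\]
We continue $Z_q$ in Section \ref{sec:FE}, evaluate it on average over $q$ in Section \ref{sec:avg}, and bound $B(Q;z)$ in Section \ref{sec:B}.

\section{Functional equation of $Z_q(z;F)$}\label{sec:FE}

Given a function $\phi$ on $\{0,\pm1\}$, define $F_p$, and then a function $\psi$, by
\begin{align*}
F_p(\pm1)&=\frac{\phi(\pm1)}{1\mp\lambda tx+\xi},&F_p(0)&=ty\,\phi(0),\\
\hat F_p(\pm1)&=\frac{\psi(\pm1)}{1\mp ty},&\hat F_p(0)&=tx\,\psi(0).
\end{align*}
Let $\psi_p^j(\chi;x,y)$ be the function obtained from $\phi=\phi_p^j$. In that case $F_p(\chi_d(p))$ is the factor at $p$ of the summand in \eqref{def:Z}.

\begin{lem}\label{lem:local}
For $j=0,1,2$ we have $\psi_p^j(\chi;x,y)=y^j\,\psi_p^j(\chi;xy,y^{-1})$.
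\end{lem}

\begin{proof}
Put $m=t^2x^2y$. The substitution $(x,y)\mapsto(xy,y^{-1})$ fixes $m$, $u'=m^2/t^2$ and $\mathsf y:=y+y^{-1}$, and it interchanges $\xi=m/y$ and $v=my$. So it fixes $\mathcal N:=(1-u')\Delta(\xi)\Delta(v)$. Write $\eta=\pm ty$, so that $\eta^2=u$ and $\xi\eta=\pm tm$. Since $(1\mp\lambda tx+\xi)^{-1}=(1\pm\lambda tx+\xi)/\Delta(\xi)$, formula \eqref{hat} gives the table
\[
\begin{array}{c|c|c}
\phi&\Delta(\xi)\hat F_p(\pm1)&\Delta(\xi)\hat F_p(0)\\ \hline
e&(1+\xi)(1+\eta)(1+\xi\eta)-\lambda^2\xi\eta&\lambda tx(1+\xi u)\\
\chi&\lambda tx&1+\xi\\
\chi^2&1+\xi&\lambda tx
\end{array}
\]
We combine its rows using \eqref{rel}, the relation $\mathcal D\Delta(\xi)=(1-u)\mathcal N$, and the identities
\begin{align*}
(u+v)+\eta(1+v)&=(1+\eta)(\eta+v),\\
(1+v)(1+\xi u)-(u+v)(1+\xi)&=(1-u)(1-\xi v),\\
(v+u')(1+\xi u)-v(1+v)(1+\xi)&=(1-u)(1-t^2)u'.
\end{align*}

For $j=0$ this gives
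\begin{equation}\label{psi0}
\begin{split}
\mathcal N\psi_p^0(\pm1)&=(1+\xi)(1+v)(1+\xi\eta)-\lambda^2(\xi\eta+\xi v),\\
\mathcal N\psi_p^0(0)&=\lambda(1-\xi v),
\end{split}
\end{equation}
and both expressions are invariant.

For $j=1$ it gives
\begin{align*}
tx\,\mathcal N\psi_p^1(0)&=(1+\xi)(1+v)(1-u')+\lambda^2(1-t^2)u',\\
\mathcal N\psi_p^1(\pm1)&=\frac{\lambda x}t\Big\{(u+v)(1+\xi)(1+\xi\eta)+t^2(1+v)(1-\eta)(1-u')-\lambda^2\xi\eta(\eta+v)\Big\}.
\end{align*}
The first expression is invariant. The second equals $\lambda txy\,I$, where
\[
I=\Big(y+m+\frac m{t^2}+\frac{u'}y\Big)(1\pm tm)+\Big(\frac1y+m\mp t\mp tmy\Big)(1-u')-\lambda^2m\Big(1\pm\frac mt\Big).
\]
Here $y$ and $y^{-1}$ have the same coefficient $1\pm tmu'$, so $I$ is invariant. This proves the case $j=1$.

For $j=2$ we must show that $y^{-1}\psi_p^2$ is invariant. Put $G(\pm1)=\Delta(v)(1+\xi)(1-\eta)$ and $G(0)=\lambda\Delta(v)$. As $t^{-2}v^2=u'y^2$, the last row of the table gives $\mathcal N\psi_p^2=(1+u'y^2)\mathcal N\psi_p^0-(1-u')G$. Thus
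\[
y^{-1}\mathcal N\psi_p^2=u'\,\mathsf y\,\mathcal N\psi_p^0+(1-u')\,y^{-1}(\mathcal N\psi_p^0-G).
\]
By \eqref{psi0}, the values of $y^{-1}(\mathcal N\psi_p^0-G)$ at $0$ and at $\pm1$ are respectively
\[
\lambda m(\lambda^2-2-m\mathsf y)\quad\text{and}\quad(1+\xi)(1+v)(\pm t-m\pm tm\mathsf y)+\lambda^2m(1\mp tm\mp t\mathsf y).
\]
Both are invariant.
\end{proof}

On functions on $G_S$, let $\gamma_f(s)$ denote multiplication by $\gamma_f(s,\cdot)$, and define $\mathcal T(w)$ by $(\mathcal T(w)F)^\wedge=\gamma(w,\cdot)\hat F$. Put
\[
\mathcal M(z):=\mathcal T(z+\alpha)\,\gamma_f(z)\,\mathcal T(z-\alpha).
\]
By Lemma \ref{lem:FE}, this operator is holomorphic of polynomial growth for $\sigma<1-\delta$. If $\alpha=0$, it is invertible for $0<\sigma<1$.

\begin{lem}\label{lem:global}
For $q\in\mathcal Q$, the function $P(z)Z_q(z;F)$ is entire of polynomial growth, jointly in $z$ and $\alpha$. For $\sigma<-\delta$,
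\begin{equation}\label{FEZ}
Z_q(z;F)=q^{1-2z}Z_q(1-z;\mathcal M(z)F).
\end{equation}
If $\alpha=0$, then $Z_q(z;F)$ has at most a simple pole at $z=1$.
\end{lem}

\begin{proof}
We work with general $(s,w)$ in the convex tubes
\begin{gather*}
U_1:\ \Re w>1,\ \Re w'>1;\qquad U_2:\ \Re s>1,\ \Re z>1;\qquad U_3:\ \Re w<0,\ \Re w'>1;\\
U_4:\ \Re s>1,\ \Re z<0;\qquad U_5:\ \Re w<0,\ \Re w'<0 .
\end{gather*}
Since $w+w'=2z$, two of these meet exactly when their indices are consecutive.

The map $(s,w)\mapsto(1-s,w')$ preserves $U_1$ and fixes $c$ and $v$, hence every $\phi_p^j$. So Lemma \ref{lem:FE} gives
\begin{equation}\label{FE1}
Z_q(s,w;F)=Z_q(1-s,w';\gamma_f(s)F)\qquad\text{in }U_1\cap\{\Re s<1\}.
\end{equation}
In $U_1\cap U_2$, Lemma \ref{lem:Poisson} gives
\begin{equation}\label{nsum}
Z_q(s,w;F)=\sumf_n\frac{\hat F(n)L^S(w,\chi_n)}{n_*^{s}}\prod_{p\notin S}\psi_p^{\ord_p(q)}(\chi_n(p)).
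\end{equation}
Throughout $U_2$ the quantities $\xi,v,m,u'$ have modulus less than $p^{-2}$. So the $\psi_p^j$ are holomorphic there, and \eqref{psi0} shows that $\psi_p^0(\pm1)=1+O(p^{-2})$ and $\psi_p^0(0)\ll1$. By \eqref{second} and Lemma \ref{lem:FE}, the series \eqref{nsum} continues $(w-1)Z_q$ holomorphically to $U_2$, with polynomial growth. The map $(s,w)\mapsto(z,1-w)$ preserves $U_2$ and sends $(x,y)$ to $(xy,y^{-1})$. Therefore Lemmas \ref{lem:FE} and \ref{lem:local} give
\begin{equation}\label{FE2}
Z_q(s,w;F)=q^{\frac12-w}Z_q(z,1-w;\mathcal T(w)F)\qquad\text{in }U_2\cap\{\Re w<1\}.
\end{equation}

Now define
\[
Z_q(s,w;F):=\begin{cases}
q^{\frac12-w}Z_q(z,1-w;\mathcal T(w)F)&\text{in }U_3,\\
q^{\frac12-w}Z_q(1-z,w';\gamma_f(z)\mathcal T(w)F)&\text{in }U_4,\\
q^{1-2z}Z_q(s,1-w';\mathcal T(w')\gamma_f(z)\mathcal T(w)F)&\text{in }U_5.
\end{cases}
\]
The points on the right lie in $U_1$, $U_2$ and $U_1$ respectively, and each operator is evaluated at a point with negative real part. The definitions agree on the overlaps by \eqref{FE2}, \eqref{FE1} and \eqref{FE2} in turn. Thus $(w-1)(w'-1)Z_q$ is holomorphic of polynomial growth on the connected tube $U_1\cup\dots\cup U_5$, whose convex hull is $\mathbb C^2$. Lemma \ref{lem:tube} gives the first assertion, and the definition in $U_5$ gives \eqref{FEZ}.

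Finally let $w=1$ and $\Re s>1$. Only the term $n=1$ of \eqref{nsum} has a pole. With $\eta=ty$ we have $\xi\eta=v$ and $u'=\xi^2$, so \eqref{psi0} becomes
\[
\psi_p^0(1)=\frac1{(1-\xi)\Delta(\xi)}=L_p(2s,\sym^2f).
\]
Hence the restriction of $(w-1)(w'-1)Z_q$ to $w=1$ is $(2s-1)L^S(2s,\sym^2f)$ times a finite product that is holomorphic for $\Re s>0$. By analytic continuation it vanishes at $s=\frac12$.
\end{proof}

\section{Evaluation of $Z_q(z;F)$ on average}\label{sec:avg}

Fix $k\in\mathcal Q$ and $Q\ge1$, and put $Y=kQ$. Call a sequence $(a_q)$ \emph{admissible} if it is supported on those $q\in\mathcal Q$ with $(q,k)=1$ and $Q/2\le q\le2Q$, and if $|a_q|\le q_2$.

\begin{lem}\label{lem:bil}
If $(a_q)$ is admissible, $D\ge1$ and $\sigma\ge\frac12+2\delta$, then
\[
\sumf_{|d|\le D}|L_d|\,\Big|\sum_qa_q\phi_{kq}(d;z)\Big|\ll(DY)^{3\delta}\big(DQ(D+Q)\big)^{\frac12}.
\]
\end{lem}

\begin{proof}
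We have $\phi_{kq}=\phi_k\prod_{p\mid q_1}(\phi_p^1/\phi_p^0)\prod_{p\mid q_2}(\phi_p^2/\phi_p^0)$. By \eqref{sizes},
\[
\phi_p^1/\phi_p^0=\chi_d(p)+O(p^{-\frac12}),\qquad\phi_p^2/\phi_p^0=\mathbf 1_{p\mid d}+O(p^{-1}).
\]
Multiply out, writing $q_1=rn$ and $q_2=gj$, where $n$ and $j$ collect the primes at which the error term is chosen. This gives
\[
\sum_qa_q\phi_{kq}(d;z)\ll Y^\eps\sum_{n,g,j\le2Q}\frac{\mathbf 1_{g\mid d}}{n^{\frac12}j}\Big|\sum_ra_{rn(gj)^2}\chi_d(r)\Big|,
\]
where $rngj$ is restricted to be square-free. We have $\sum_{n,g,j}\mathbf 1_{g\mid d}/(nj)\ll(DQ)^\eps$. Also $r\le2Q/(ng^2j^2)$, so $\sum_r|a_{rn(gj)^2}|^2\le2Q/n$. By the Cauchy--Schwarz inequality and \eqref{LS},
\[
\sumf_{|d|\le D}\Big|\sum_qa_q\phi_{kq}(d;z)\Big|^2\ll(DY)^\eps\sum_{n,g,j\le2Q}\frac1j\Big(\frac Dg+\frac Q{g^2}\Big)\frac Qn\ll(DY)^{2\eps}Q(D+Q).
\]
By \eqref{second} and Lemma \ref{lem:FE} we have $\sum^\flat_{|d|\le D}|L_d|^2\ll D^{1+4\delta+\eps}$. Another application of Cauchy--Schwarz finishes the proof.
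\end{proof}

\begin{lem}\label{lem:trunc}
If $(a_q)$ is admissible, $|F|\le1$ and $\frac13\le\sigma\le\frac12-4\delta$, then
\begin{align*}
\sum_qa_qZ_{kq}(z;F)={}&\sumf_{|d|\le Y}\frac{(\mathcal M(z)F)(d)\,L_d}{d_*^{1-z-\alpha}}\sum_qa_q(kq)^{1-2z}\phi_{kq}(d;1-z)\\
&+O\big(Q^{\frac12}Y^{1-\sigma+7\delta}|z|^C\big).
\end{align*}
\end{lem}

\begin{proof}
Put
\[
W(\omega):=\frac{P(\omega)}{P(z)}\,Y^{\omega-z}\,\frac{\exp((\omega-z)^2)}{\omega-z},
\]
and note that $|P(z)|\gg1$. By Lemma \ref{lem:global} and the residue theorem,
\begin{align*}
Z_{kq}(z;F)={}&\frac1{2\pi i}\int_{(1+5\delta)}Z_{kq}(\omega;F)W(\omega)\,d\omega\\
&-\frac1{2\pi i}\int_{(-5\delta)}(kq)^{1-2\omega}Z_{kq}(1-\omega;\mathcal M(\omega)F)W(\omega)\,d\omega .
\end{align*}
Multiply by $a_q$ and sum over $q$. Insert \eqref{def:Z} in both integrals, and split the sums over $d$ into blocks $D/2<|d|\le D$, where $D=2^jY\ge1$ and $j\in\mathbb Z$. For the blocks with $D\le Y$, move the first integral to $\Re\omega=\frac12+2\delta$ and the second to $\Re\omega=\frac12-2\delta$. The only pole crossed is $\omega=z$, in the second integral, and it produces the stated main term.

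In each remaining integral let $\beta$ be $\Re\omega$ (first integral) or $1-\Re\omega$ (second integral). Thus $\beta=\frac12+2\delta$ if $D\le Y$, and $\beta=1+5\delta$ if $D>Y$. In the second integral write $(kq)^{1-2\omega}=Y^{1-2\omega}(q/Q)^{1-2\omega}$; the sequence $a_q(q/Q)^{1-2\omega}$ is a bounded multiple of an admissible one. In both cases the powers of $Y$ have total modulus $Y^{\beta-\sigma}$. By Lemma \ref{lem:bil}, a block contributes
\[
\ll|z|^CY^{\beta-\sigma}D^{\delta-\beta}(DY)^{3\delta}\big(DQ(D+Q)\big)^{\frac12}
\ll|z|^CQ^{\frac12}Y^{1-\sigma+7\delta}\min\Big(\frac DY,\frac YD\Big)^{\delta}.
\]
Summing over $D$ gives the lemma.
\end{proof}

\section{Upper bound for $B(Q;z)$}\label{sec:B}

\begin{lem}\label{lem:B}
Assume \eqref{hyp}. For $k\in\mathcal Q$ with $k\mid\ell$, and $\theta\le\sigma\le\frac12-4\delta$, we have
\[
B(Q;z)\ll(Q\ell)^{10\delta}\,\ell^{1-\sigma}Q^{-3(\sigma-\theta)}|z|^C .
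\]
\end{lem}

\begin{proof}
By \eqref{bsize}, the coefficients in $B(Q;z)$ are $O(Q^{-\frac12-2\sigma+2\delta})$ times an admissible sequence. So Lemma \ref{lem:trunc} gives
\begin{equation}\label{B1}
|z|^{-C}B(Q;z)\ll Y^{9\delta}k^{1-\sigma}Q^{1-3\sigma}+k^{1-2\sigma}\sumf_{|d|\le Y}|d|^{\sigma-1+\delta}|L_d\,\Sigma(d)|,
\end{equation}
where
\[
\Sigma(d):=\sum_{q\in\mathcal Q,\ (q,\ell)=1}V\Big(\frac qQ\Big)b(q)q^{1-2z}\phi_{kq}(d;1-z).
\]
Let $1\le D\le Y$. Lemma \ref{lem:bil} and \eqref{bsize} give a first estimate,
\begin{equation}\label{B2}
\sumf_{|d|\le D}|L_d\,\Sigma(d)|\ll Y^{8\delta}Q^{1-4\sigma}\big(D+(DQ)^{\frac12}\big).
\end{equation}

For a second estimate we use Mellin inversion:
\[
\Sigma(d)=\frac1{2\pi i}\int_{(3)}\tilde V(\nu+\tfrac12-4z)\,Q^{\nu+\frac12-4z}\,\Xi(\nu)\,d\nu,
\]
where
\[
\Xi(\nu)=\prod_{p\mid\ell_*}\phi_p^{\ord_p(k)}\prod_{p\notin S,\ p\nmid\ell}\Big(\phi_p^0+\frac{\lambda c}{h_p}p^{-\nu}\phi_p^1+\frac{p^{2z-2\nu}}{h_p}\phi_p^2\Big).
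\]
Here $h_p$ is evaluated at $z$. The $\phi_p^j$ are evaluated at $\chi_d(p)$ and $1-z$, so \eqref{sizes} applies to them. Let $\Re\nu\ge\frac12+2\delta$. Then $cp^{-\nu}\ll p^{-\frac12-\delta}$, $|p^{2z-2\nu}|\le1$ and $h_p^{-1}=1+O(p^{-\frac35})$. Hence every factor of $\Xi$ is $O(1)$, and for $p\nmid d\ell$ the factor is
\[
1+\lambda_f(p)\chi_d(p)(p^{-\nu-\alpha}+p^{-\nu+\alpha})+O(p^{-1-2\delta}).
\]
It follows that $\Xi(\nu)$ equals $L^S(\nu+\alpha,f\otimes\chi_d)L^S(\nu-\alpha,f\otimes\chi_d)$ times a function that is holomorphic and $O(|d\ell|^\delta)$ in this half-plane. Both $L$-functions are entire, so we may move the integral to $\Re\nu=\frac12+2\delta$. We bound $L_d$ by \eqref{hyp}, and the two new $L$-functions by Cauchy--Schwarz and \eqref{second}. Since $\tilde V$ decays rapidly, this yields
\begin{equation}\label{B3}
\sumf_{|d|\le D}|L_d\,\Sigma(d)|\ll(Q\ell)^{8\delta}Q^{1-4\sigma}D^{1+\mu}|z|^C .
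\end{equation}

Split the sum in \eqref{B1} dyadically, and use the better of \eqref{B2} and \eqref{B3} in each block. Comparing $D$ with $Q^{1/(1+2\mu)}$ shows that
\[
\min\big(D^{\sigma-\frac12}Q^{\frac12},\,D^{\sigma+\mu}\big)\le Q^{\frac{\sigma+\mu}{1+2\mu}} .
\]
Also $D^\sigma\le(kQ)^\sigma$ and $k\le\ell$. Therefore
\[
B(Q;z)\ll(Q\ell)^{10\delta}\ell^{1-\sigma}\Big(Q^{1-3\sigma}+Q^{1-4\sigma+\frac{\sigma+\mu}{1+2\mu}}\Big)|z|^C .
\]
The two exponents are $-3(\sigma-\frac13)$ and $-\frac{3+8\mu}{1+2\mu}(\sigma-\theta)$. Both are at most $-3(\sigma-\theta)$.
\end{proof}

\section{Proof of Theorems \ref{thm:cont} and \ref{thm:asymp}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Take $\delta=\eps/20$. By Lemma \ref{lem:global}, each $P(z)B(Q;z)$ is holomorphic of polynomial growth for $\sigma>\frac13$. On the line $\sigma=\theta+\eps$, Lemma \ref{lem:B} gives
\[
B(Q;z)\ll\ell^{1-\sigma+10\delta}Q^{-2\eps}|z|^C.
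\]
For $1+2\delta\le\sigma\le2$ we have $Z_{kq}(z;F_z)\ll(kq)^\delta$ and $\sum_q|b(q)|q^{\frac12+\delta}\ll1$, so $B(Q;z)\ll\ell^\delta Q^{-\frac12}$. The Phragm\'en--Lindel\"of principle, applied to $\ell^{z-1}z^{-C}P(z)B(Q;z)$ in the strip between, now shows that
\[
P(z)B(Q;z)\ll\ell^{\max(1-\sigma,0)+10\delta}Q^{-2\eps}|z|^C\qquad(\theta+\eps\le\sigma\le2).
\]
So the series in \eqref{dec2}, multiplied by $P(z)$, converges locally uniformly in this strip. With \eqref{dec1} and the bounds for $H_\ell$ and $\beta_k$, this gives the continuation and the estimate.

If $\alpha=0$, each $P(z)B(Q;z)$ vanishes at $z=1$ by Lemma \ref{lem:global}, so the pole is at most simple. Finally, all terms are jointly holomorphic in $(z,\alpha)$, and with $\mu=\frac12$ the convergence is uniform in $|\alpha|\le\delta$. This gives the joint holomorphy used in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
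We may assume that $\eps$ is small, and we rescale it at the end. By Mellin inversion,
\[
M(\alpha,\ell)=\frac1{2\pi i}\int_{(2)}A(z;\alpha,\ell)\tilde\Phi(z-\alpha)X^{z-\alpha}\,dz .
\]
We shift the contour to the left, using Theorem \ref{thm:cont} for $\mathcal LA$, Lemma \ref{lem:lower} for $1/\mathcal L$, and the rapid decay of $\tilde\Phi$. The poles at $z=1\pm\alpha$ give the integral in \eqref{def:E}.

For \eqref{E2}, move to $\sigma=h+2\eps$ and use Lemma \ref{lem:lower}(ii).

For \eqref{E3}, use Lemma \ref{lem:lower}(iii) with $a=2\theta+2\eps$ and $b=2\theta+4\eps$. Move to the path on which $2z$ runs along the segments from $\sigma_n+iT_n$ to $\sigma_n+iT_{n+1}$, joined horizontally. Then $\mathcal R$ is the set of zeros to the right of these segments, grouped according to $n$.

For \eqref{E1}, let $T=\exp(\eta\sqrt{\log X})$ with a small fixed $\eta>0$, and put $r=c_0/(4\log T)$. Move to the path with $\sigma=\frac12-r$ for $|\Im z|\le T/4$ and $\sigma=\frac12+r$ for $|\Im z|\ge T/4$, joined horizontally. Since $|\alpha|=o(r)$, Lemma \ref{lem:lower}(i) and the Euler products give $1/\mathcal L\ll T^C$ on and to the right of this path, with $C$ independent of $\eta$. Hence, for every $B>0$,
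\[
E(\alpha,\ell)\ll_B\ell^{\frac12+2\eps}X^{\frac12}T^C\big(X^{-r}+X^rT^{-B}\big),\qquad X^r=\exp\Big(\frac{c_0}{4\eta}\sqrt{\log X}\Big).
\]
Choose $\eta$ small in terms of $K$, and then $B$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

In this section $\alpha=0$. We fix $z_0$ with real part $\sigma_0\in(\frac38,\frac12)$, take $\delta$ sufficiently small in terms of $\sigma_0$, and let constants depend on $z_0$. Let $\mathcal V$ be the space of functions $F$ on $G_S$ such that $F(d)L_d=0$ for every fundamental discriminant $d$.

\begin{lem}\label{lem:nonvan}
If $Z_q(z_0;F)=0$ for all $q\in\mathcal Q$, then $F\in\mathcal V$.
\end{lem}

\begin{proof}
We first show that $F':=\mathcal M(z_0)F$ lies in $\mathcal V$. Fix a fundamental discriminant $d_0$. Apply Lemma \ref{lem:trunc} with $k=1$ and with $a_q$ a constant multiple of $\chi_{d_0}(q)V(q/Q)(q/Q)^{2z_0-1}$, restricted to square-free $q\in\mathcal Q$. As $Q\to\infty$ we obtain
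\begin{equation}\label{oQ}
\sumf_{|d|\le Q}\frac{F'(d)L_d}{d_*^{1-z_0}}\Sigma_0(d)\ll Q^{\frac12+\sigma_0+7\delta}=o(Q),
\end{equation}
where
\[
\Sigma_0(d):=\sums_{q\in\mathcal Q}\chi_{d_0}(q)V\Big(\frac qQ\Big)\phi_q(d;1-z_0).
\]
By Lemma \ref{lem:bil}, the terms with $|d|>Q^{\frac1{10}}$ contribute $\ll Q^{1+6\delta-(\frac12-\sigma_0)/10}=o(Q)$.

The Dirichlet series attached to $\Sigma_0(d)$ is $\prod_{p\notin S}(\phi_p^0+\chi_{d_0}(p)p^{-\nu}\phi_p^1)$. By \eqref{sizes} it equals $L^S(\nu,\chi_d\chi_{d_0})$ times a function that is holomorphic, bounded and non-zero for $\Re\nu\ge\frac34$. The character $\chi_d\chi_{d_0}$ is principal only for $d=d_0$. Mellin inversion and a shift to $\Re\nu=\frac34$ therefore give
\[
\Sigma_0(d)=\mathbf 1_{d=d_0}\,c_1Q+O_{d_0}(|d|Q^{\frac34}),\qquad c_1\ne0 .
\]
By \eqref{second}, these error terms for $|d|\le Q^{\frac1{10}}$ contribute $O(Q^{\frac{19}{20}})$ to \eqref{oQ}. Hence $F'(d_0)L_{d_0}=0$, and so $F'\in\mathcal V$.

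If $F_1\in\mathcal V$, then every $Z_q(z;F_1)$ vanishes identically in $z$. What we have just proved then gives $\mathcal M(z_0)\mathcal V\subset\mathcal V$. Equality holds because $\mathcal M(z_0)$ is invertible and $\mathcal V$ has finite dimension. Thus $F=\mathcal M(z_0)^{-1}F'\in\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $z_0=\rho/2$. We consider only integers $\ell$ with no prime factor in $S$, so $F:=F_{z_0}$ does not depend on $\ell$. By hypothesis $F\notin\mathcal V$. Suppose that $A(z;0,\ell)$ is holomorphic at $z_0$ for all such $\ell$.

Fix $k\in\mathcal Q$. Lemmas \ref{lem:trunc} and \ref{lem:bil} give $\sum_qa_qZ_{kq}(z_0;F)\ll_kQ^{2-2\sigma_0+7\delta}$ for every admissible sequence. Choosing the arguments of the $a_q$ suitably and using \eqref{bsize}, we find
\[
\sum_{\substack{Q/2\le q\le2Q\\ q\in\mathcal Q,\ (q,k)=1}}|b(q)Z_{kq}(z_0;F)|\ll_kQ^{\frac32-4\sigma_0+9\delta}.
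\]
As $\sigma_0>\frac38$, the series $\sum_{(q,k)=1}b(q)Z_{kq}(z_0;F)$ converges absolutely.

Let $R\ge k$ and $\ell=\prod_{p\le R,\ p\notin S}p^2$. Each $\phi_p^j$ is a linear combination of $1,\chi,\chi^2$ with coefficients holomorphic for $\sigma>0$. So $A_{k,\ell}(z)$ is such a combination of the $A(z;0,\ell')$ with $\ell'\mid\ell$, and is holomorphic at $z_0$. By Section \ref{sec:proof} with $\theta=\frac5{14}<\frac38$, the identity \eqref{dec2} remains valid at $z_0$. Since $\mathcal L(z_0)=0$ and $H_\ell(z_0)\ne0$, it gives
\[
\sum_{q\in\mathcal Q,\ (q,\ell)=1}b(q)Z_{kq}(z_0;F)=0 .
\]
Every $q>1$ in this sum exceeds $R$. Letting $R\to\infty$ we get $Z_k(z_0;F)=0$. This holds for every $k\in\mathcal Q$, which contradicts Lemma \ref{lem:nonvan}. The first assertion follows.

If $\Theta\le2h$, then \eqref{E2} gives $E(0,\ell)\ll X^{h+\eps}$, because $\theta<\frac38\le h$. Conversely, suppose that this bound holds for all $\ell,\Phi,\eps$. For $\sigma>1$ we have
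\[
\int_0^\infty M(0,\ell)X^{-z-1}\,dX=\tilde\Phi(z)A(z;0,\ell),
\]
and $M(0,\ell)$ vanishes for small $X$. So $\tilde\Phi(z)A(z;0,\ell)$ is holomorphic for $h<\sigma<1$. We can choose $\Phi$ with $\tilde\Phi$ non-zero at any given point, so no $A(z;0,\ell)$ has a pole in this strip. The first assertion now gives $\Theta\le2h$.
\end{proof}

\end{document}
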